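\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Sp}{\mathbb S^4}
\newcommand{\R}{\mathbb R}
\newcommand{\Ks}{K^{[s]}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Prescribing $\sigma_2$ curvature on $\mathbb S^4$]{A short proof of the Chang--Han--Yang theorems on prescribing $\sigma_2$ curvature on $\mathbb S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Han and Yang found the blow up profile, a priori estimates and an existence criterion for conformal metrics on $\Sp$ with prescribed positive $\sigma_2$ curvature $K$. We give short proofs of all three results. The main step bounds the curvature and the diameter of every solution in terms of $\min K$ and $\|K\|_{C^1}$, before the conformal factor has been estimated. This replaces the local derivative estimates, the Liouville theorem and the small volume estimate of the earlier proofs, and improves the $W^{2,6}$ bound for normalized solutions to a $C^2$ bound. Existence follows from a Leray--Schauder homotopy, without a Lyapunov--Schmidt reduction.
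\end{abstract}
\maketitle

\section{Description of main results}

This paper concerns the blow up, compactness and existence of metrics $g=e^{2w}g_c$ on the unit sphere $(\Sp,g_c)\subset\R^5$ that satisfy
\begin{equation}\label{eq}
\sigma[w]:=\sigma_2(g^{-1}A_g)=K.
\end{equation}
Here $K$ is a positive $C^2$ function, $\sigma_2$ is the second elementary symmetric function of the eigenvalues, and $A_g=\Ric_g-\frac16R_g\,g$. Thus $A_g$ is twice the Schouten tensor, $A_{g_c}=g_c$, and $\sigma[0]=6$, in agreement with the constants in \cite{CHY}. For any metric $h$,
\begin{equation}\label{law}
A_{e^{2\psi}h}=A_h-2\nabla_h^2\psi+2\,d\psi\otimes d\psi-|\nabla\psi|_h^2\,h.
\end{equation}
A solution will mean a $C^2$ solution. Every solution is admissible, that is, $\tr_gA_g>0$. Indeed, $A_g\ge g_c$ at a maximum point of $w$, and $(\tr_gA_g)^2=|A_g|_g^2+2K$ never vanishes. The equation is elliptic at admissible functions; see \eqref{ric} below.

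Equation \eqref{eq} is a fully nonlinear version of the Nirenberg problem. For the scalar curvature on $\mathbb S^2$ and $\mathbb S^3$, the condition
\begin{equation}\label{nd}
|\nabla K|+|\Delta K|>0\quad\text{everywhere}
\end{equation}
leads to compactness and to a degree criterion for existence; see \cite{CY91,CGY93,L95}. Chang, Han and Yang \cite{CHY} proved the corresponding results for \eqref{eq}. Li, Nguyen and Wang \cite{LNW} extended compactness and existence to $\sigma_k$ on $\mathbb S^n$ for $k\ge n/2$, by a similar strategy. We give a different and shorter proof of the theorems of \cite{CHY}. It is specific to $n=4$, $k=2$.

For $P\in\Sp$ we use the stereographic coordinates
\begin{equation}\label{ster}
x=\frac{2y+(1-|y|^2)P}{1+|y|^2},\qquad y\in P^\perp\cong\R^4.
\end{equation}
For $t\ge1$ let $\varphi_{P,t}$ be the conformal map $y\mapsto y/t$. We also denote it by $\varphi_\xi$, where $\xi=(t-1)P/t$ ranges over the open unit ball $B\subset\R^5$. For a conformal map $\varphi$ put $w_\varphi=w\circ\varphi+\ln|d\varphi|$. Then $e^{2w_\varphi}g_c=\varphi^*g$, so $\sigma[w_\varphi]=\sigma[w]\circ\varphi$. Let $\mu$ be the round probability measure on $\Sp$.

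The first theorem depends on $K$ only through a constant $\Lambda$ with
\begin{equation}\label{Lam}
\min K\ge\Lambda^{-1},\qquad \|K\|_{C^1(\Sp)}\le\Lambda.
\end{equation}

\begin{theorem}\label{T1}
Let $w$ solve \eqref{eq}, with $K$ satisfying \eqref{Lam}. Let $P$ be a maximum point of $w$ and $t=e^{w(P)}(K(P)/6)^{1/4}$. Then $t\ge1$, and $v=w_{\varphi_{P,t}}$ satisfies
\[
\|v\|_{C^2(\Sp)}\le C(\Lambda).
\]
If $(w_j,K_j)$ is a sequence of such pairs, with $\Lambda$ fixed and $w_j(P_j)=\max w_j\to\infty$, then
\[
v_j-\frac14\ln\frac6{K_j(P_j)}\to0\quad\text{in }C^{1,\alpha}(\Sp)\text{ for every }0<\alpha<1.
\]
\end{theorem}

This contains Theorem 1 of \cite{CHY}, which gives a $W^{2,6}$ bound and convergence for $\alpha<1/3$. The next two statements are Theorems 2 and 3 of that paper.

\begin{theorem}\label{T2}
Let $K\in C^2(\Sp)$ be positive and satisfy \eqref{nd}, and put $\Ks=6(1-s)+sK$. The solutions of $\sigma[w]=\Ks$, $0<s\le1$, are bounded in $C^3(\Sp)$, and hence in every $C^{2,\alpha}(\Sp)$, uniformly in $s$. The bound depends only on $\|K\|_{C^2}$, the modulus of continuity of $\nabla^2K$, and positive lower bounds for $K$ and $|\nabla K|+|\Delta K|$.
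\end{theorem}

\begin{theorem}\label{T3}
Let $K$ be as in Theorem \ref{T2}, and define $G:B\to\R^5$ by
\[
G(\xi)=\int_{\Sp}(K\circ\varphi_\xi)\,x\,d\mu .
\]
There is $r_1<1$ such that $G(\xi)\ne0$ for $r_1\le|\xi|<1$. If $\deg(G,B_{r_1},0)\ne0$, then \eqref{eq} has a solution. When the critical points of $K$ in $\{\Delta K<0\}$ are isolated,
\begin{equation}\label{count}
\deg(G,B_{r_1},0)=-1+\sum_{\nabla K(P)=0,\ \Delta K(P)<0}\ind(\nabla K,P),
\end{equation}
so there is a solution whenever this sum differs from $1$.
\end{theorem}

We also recover Corollary 1 of \cite{CHY}. Put
\begin{align*}
Y[w]&=\int\big((\Delta w+|\nabla w|^2)^2-4|\nabla w|^2\big)\,d\mu,\\
I\!I[w]&=\int\big((\Delta w)^2+2|\nabla w|^2+12w\big)\,d\mu .
\end{align*}

\begin{cor}\label{C1}
Under \eqref{Lam}, the functional $F[w]=Y[w]-I\!I[w]+3\ln\int Ke^{4w}d\mu$ satisfies $|F[w]|\le C(\Lambda)$ on the solutions of \eqref{eq}.
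\end{cor}

Everything rests on the following estimate, in which $E_g$ is the trace-free part of $A_g$.

\begin{proposition}\label{P1}
Let $g=e^{2w}g_c$ solve \eqref{eq}, with $K$ satisfying \eqref{Lam}. Then, with $C=C(\Lambda)$,
\[
|A_g|_g\le C,\qquad \diam(\Sp,g)\le C,\qquad
\int|E_g|_g^2\,d\vol_g\le C\int|\nabla K|_g^2\,d\vol_g .
\]
\end{proposition}

\begin{remark}
Both \cite{CHY} and \cite{LNW} first control the conformal factor by blow up analysis. This takes local derivative estimates \cite{GW}, a Liouville theorem on Euclidean space (see \cite{CGY02b,LL}), and a small volume estimate \cite{H04}, for which \cite{LNW} also offers a barrier argument as an alternative. Integral estimates for the curvature then give the $W^{2,6}$ bound in \cite{CHY}.

We reverse this order and use none of those three results. Our starting point is a differential inequality for the scalar curvature due to Chang, Gursky and Yang \cite{CGY02}. We integrate it by parts as in \cite[\S4]{CHY}; see \cite{CJZ} for related integral estimates with Lipschitz data in Euclidean space. There are two new observations. The integrated inequality already bounds the diameter, and hence the Sobolev constant, of $g$. Also, $R_g>0$ gives $|\nabla K|_g$ just enough integrability for a level set iteration, however concentrated $g$ may be.

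For existence, \cite{CHY} uses the fully nonlinear degree of \cite{L89}, a Lyapunov--Schmidt reduction for small $s$, a perturbation to nondegenerate zeros, and an eigenvalue count. We keep the deformation $\Ks$, the center of mass normalization and the Kazdan--Warner treatment of multipliers from \cite{CY91,CGY93,L95,CHY}. We also keep the observation of \cite{CHY} and \cite{Ji} that $s$ cancels from the Kazdan--Warner identity. By making the resulting identity one of the equations, we can continue the homotopy to $s=0$, where the degree is a product.
\end{remark}

Besides classical tools (the Sobolev inequality on $\Sp$, Bishop--Gromov comparison, Schauder theory, and the Leray--Schauder degree \cite{De}), we use the following standard facts.

\smallskip
(a) \emph{Gauss--Bonnet.} For every $w\in C^2(\Sp)$ we have $\int\sigma[w]e^{4w}d\mu=6$.

(b) \emph{The Sobolev--Poincar\'e inequality} \cite{Ga,MS}. On a closed $4$-manifold with $\Ric\ge0$, diameter $D$ and volume $V$,
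\[
\|\eta-\bar\eta\|_{L^4}\le C_0DV^{-1/4}\|\nabla\eta\|_{L^2},
\]
where $\bar\eta$ is the mean of $\eta$ and $C_0$ is an absolute constant.

(c) \emph{Regularity.} Solutions of \eqref{eq} are $C^3$ \cite[Lemma 17.16]{GT}, and bounds for $\|w\|_{C^2}$, $\|K\|_{C^2}$ and $1/\min K$ imply a bound for $\|w\|_{C^3}$. Indeed, the square root of the equation is then concave and uniformly elliptic in $\nabla^2w$, with Lipschitz dependence on the point. The Evans--Krylov--Caffarelli estimate \cite[Theorems 6.6 and 8.1]{CC} gives a $C^{2,\beta}$ bound for some $\beta>0$, and Schauder estimates apply to the differentiated equation.

(d) \emph{Round metrics.} By \eqref{law}, $E_g=2u^{-1}(\nabla^2u)^\circ$, where $u=e^{-w}$ and $\circ$ denotes the trace-free part. If $(\nabla^2u)^\circ=0$ in the sense of distributions, taking the divergence shows that $\Delta u+4u$ is constant. Hence $u=a+b\cdot x$ with $a>|b|$, and \eqref{law} gives $\sigma[w]=6(a^2-|b|^2)^2$.

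\smallskip
Section 2 derives Theorem \ref{T3} from Theorem \ref{T2} and Proposition \ref{P1}. Section 3 derives Theorems \ref{T1} and \ref{T2} and the corollary from Proposition \ref{P1}, which is proved in Section 4. In Sections 1--3, unmarked norms and derivatives refer to $g_c$.

\section{Proof of Theorem \ref{T3}}

We need the Kazdan--Warner identity of Viaclovsky \cite{V} and Han \cite{H06}, and we recall its proof by the second Newton tensor.

\begin{proposition}\label{KW}
If $v\in C^3(\Sp)$ and $X$ is a conformal vector field, then $\int X(\sigma[v])\,e^{4v}d\mu=0$.
\end{proposition}

\begin{proof}
Work in the metric $g=e^{2v}g_c$, and put $T=\sigma[v]g-(\tr A)A+A^2$. Since $g$ is locally conformally flat, $\nabla A$ is totally symmetric. Therefore
\[
\dv T=d\big(\sigma[v]-\tfrac12(\tr A)^2+\tfrac12|A|^2\big)=0,\qquad \tr T=2\sigma[v].
\]
The symmetric part of $\nabla X$ is $\frac14(\dv X)g$. Integration against $d\vol_g$ gives
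\[
0=\int\langle T,\nabla X\rangle=\frac12\int\sigma[v]\dv X=-\frac12\int X(\sigma[v]).\qedhere
\]
\end{proof}

Write $k(y)$ for $K$ in the coordinates \eqref{ster}. Its first and second derivatives are bounded on $\R^4$ by $C\|K\|_{C^2}$, and
\[
Dk(0)=2\nabla K(P),\qquad \Delta k(0)=4\Delta K(P).
\]
The measure $d\mu$ is a multiple of $(1+|y|^2)^{-4}dy$, so $|y|^2$ is integrable.

\begin{proof}[Proof of the assertions about $G$]
These go back to \cite{CY91,CGY93}. Expand $k(y/t)$ to second order in $G=\int k(y/t)\,x\,d\mu$. By symmetry and dominated convergence,
\[
G=c_1t^{-1}\nabla K(P)-c_2t^{-2}\Delta K(P)P+o(t^{-2})
\]
uniformly in $P$, where
\[
c_1=\int\frac{|y|^2}{1+|y|^2}\,d\mu>0,\qquad
c_2=-\frac12\int|y|^2\,P\cdot x\,d\mu=\frac12\int\frac{(1-|y|^2)^2}{1+|y|^2}\,d\mu>0 .
\]
Put $W(P)=\nabla K(P)-\Delta K(P)P$. By \eqref{nd}, $G\cdot W>0$ for all large $t$. This gives $r_1$, and shows that $\deg(G,B_{r_1},0)$ is the degree of $W/|W|:\Sp\to\Sp$.

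To obtain \eqref{count}, extend $W$ to the shell $\frac12\le r\le1$ by
\[
W(rP)=\nabla K(P)-\big((2r-1)\Delta K(P)+2-2r\big)P.
\]
On the inner sphere $W\cdot P=-1$, so there $W/|W|$ has the degree of the antipodal map, which is $-1$. The shell contains one zero over each critical point $P$ with $\Delta K(P)<0$, and no others. At such a zero the radial component is strictly increasing in $r$, so the index is $\ind(\nabla K,P)$. This proves \eqref{count}.
\end{proof}

\begin{proof}[Proof of existence]
\emph{Step 1: a change of unknown.} Fix $0<\alpha<1$. On the open set $\mathcal A=\{v\in C^{2,\alpha}(\Sp):\sigma[v]>0\}$, all of whose elements are admissible, define
\[
M(v)=e^{5v}\sigma[v]=e^v\sigma_2(g_c^{-1}A_{e^{2v}g_c})\in C^\alpha(\Sp).
\]
The linearization has the form $-a^{ij}\nabla_{ij}+b^i\nabla_i+M(v)$ with $(a^{ij})>0$ and $M(v)>0$, so it is invertible. Moreover, $M$ is injective. At a maximum point of $v_1-v_2$, \eqref{law} gives $A_{e^{2v_1}g_c}\ge A_{e^{2v_2}g_c}$, and $\sigma_2$ is increasing on admissible tensors. So $M(v_1)=M(v_2)$ forces $v_1\le v_2$, and by symmetry $v_1=v_2$. Thus $M$ is a diffeomorphism onto an open set $\mathcal U\subset C^\alpha(\Sp)$.

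Define the vectors in $\R^5$
\[
Z(v)=\int xe^{4v}d\mu,\qquad H(v,\xi)=\frac14\int\nabla(K\circ\varphi_\xi)\,e^{4v}d\mu .
\]
Since $\Delta x=-4x$, integration by parts gives $H(0,\xi)=G(\xi)$. For $0\le s\le1$ and $(f,\xi)\in\mathcal U\times B$, put $v=M^{-1}(f)$ and
\[
\Phi_s(f,\xi)=\Big(f-e^{5v}\big(\Ks\circ\varphi_\xi+Z(v)\cdot x\big),\ H(v,\xi)\Big).
\]
This is continuous in $(s,f,\xi)$. The term subtracted from $f$ is locally bounded in $C^1$, uniformly in $s$. So near each point of $\mathcal U\times B$, the family $\Phi_s$ is a compact perturbation of the identity of $C^\alpha\times\R^5$.

\emph{Step 2: the zeros form a compact set.} Suppose the first component of $\Phi_s$ vanishes. Then $\sigma[v]=\Ks\circ\varphi_\xi+Z\cdot x$, where $Z=Z(v)$, and $v\in C^3$ by (c). Proposition \ref{KW} with $X=\nabla(Z\cdot x)$ gives
\begin{equation}\label{mult}
4s\,Z\cdot H(v,\xi)+\int|\nabla(Z\cdot x)|^2e^{4v}d\mu=0.
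\end{equation}
Hence every zero of $\Phi_s$ satisfies
\begin{equation}\label{zero}
Z(v)=0,\qquad\sigma[v]=\Ks\circ\varphi_\xi .
\end{equation}
In particular $w=v_{\varphi_\xi^{-1}}$ solves $\sigma[w]=\Ks$, and it suffices to find a zero of $\Phi_1$.

Let $s=0$. By \eqref{mult}, the vanishing of the first component alone implies \eqref{zero}. The last estimate of Proposition \ref{P1}, with (d), gives $e^{-v}=a+b\cdot x$ and $a^2-|b|^2=1$. Since
\[
0=b\cdot Z(v)=\int(b\cdot x)\big((a+b\cdot x)^{-4}-a^{-4}\big)d\mu
\]
and the integrand is negative where $b\cdot x\ne0$, we get $b=0$ and $v=0$. So the zero set of $\Phi_0$ is $\{6\}\times G^{-1}(0)$.

Let $s>0$. Theorem \ref{T2} bounds $w$ in $C^3$, uniformly in $s$. Changing variables in $P\cdot Z(v)=0$ gives
\[
\int\frac{1-t^2|y|^2}{1+t^2|y|^2}\,e^{4w}d\mu=0.
\]
The fraction tends to $-1$ in $L^1(\mu)$ as $t\to\infty$, and $|w|\le C$. So $t$ is uniformly bounded, and therefore so is $\|v\|_{C^3}$.

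Thus any sequence of zeros has a subsequence along which $(s,v,\xi)$ converges in $[0,1]\times C^{2,\alpha}\times B$. By \eqref{zero} the limit has $v\in\mathcal A$. So the set of zeros is compact in $[0,1]\times\mathcal U\times B$. Cover its projection to $\mathcal U\times B$ by finitely many small balls, with union $\mathcal O$. Then $\deg(\Phi_s,\mathcal O,0)$ is defined and is independent of $s\in[0,1]$.

\emph{Step 3: the degree at $s=0$.} The first component of $\Phi_0$ is
\[
N(f)=e^{5v}\big(\sigma[v]-6-Z(v)\cdot x\big).
\]
It does not depend on $\xi$, and it vanishes only at $f=6$, where $v=0$. Its derivative with respect to $v$ there is
\[
\dot v\mapsto-6(\Delta+4)\dot v-4x\cdot\int x\dot v\,d\mu .
\]
This operator multiplies spherical harmonics of degree $n\ne1$ by $6(n-1)(n+4)$, and those of degree $1$ by $-4/5$. It is therefore invertible, and $\deg(N,\mathcal N,0)=\pm1$ on a small ball $\mathcal N$ about $6$. The maps $(N(f),H(\tau v,\xi))$, $0\le\tau\le1$, all have the same zeros. Excision, homotopy invariance and the product formula give
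\[
\deg(\Phi_1,\mathcal O,0)=\deg(N\times G,\mathcal N\times B_{r_1},0)=\pm\deg(G,B_{r_1},0)\ne0.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2} and of Corollary \ref{C1}}

We begin with two elementary inequalities. If $g=e^{2w}g_c$ is admissible, the trace of \eqref{law} gives $(2-\Delta)e^w>0$. The Green's function of $2-\Delta$ on $\Sp$ has a positive lower bound, and $\int(2-\Delta)e^wd\mu=2\int e^wd\mu$. Hence, with an absolute constant $C$,
\begin{equation}\label{green}
\int e^wd\mu\le C\min e^w.
\end{equation}
Next, at a maximum point of $|\nabla\psi|_h$ we have $\nabla_h^2\psi(\nabla_h\psi,\cdot)=0$. Evaluating \eqref{law} there on $(\nabla_h\psi,\nabla_h\psi)$ gives
\begin{equation}\label{grad}
\max|\nabla\psi|_h^2\le\max|A_{e^{2\psi}h}-A_h|_h .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
At $P$ we have $A_g\ge g_c$, so $K(P)e^{4w(P)}\ge6$ and $t\ge1$. Write $\varphi=\varphi_{P,t}$. Since
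\[
|d\varphi|=\frac{t(1+|y|^2)}{t^2+|y|^2}\ge\frac1t,
\]
with equality at $P$, we have
\begin{equation}\label{norm}
v(P)=\frac14\ln\frac6{K(P)},\qquad\nabla v(P)=0.
\end{equation}

By Proposition \ref{P1}, $|A_g|_{g_c}\le Ce^{2w}\le Ct^2$. So \eqref{grad}, with $h=g_c$ and $\psi=w$, gives $|\nabla w|\le Ct$. The map $\varphi$ sends the hemisphere $|y|\le1$ into the ball of radius $2/t$ about $P$. On this hemisphere, therefore, $v\ge w(P)-C-\ln t\ge-C$. Now \eqref{green}, applied to $v$, gives $v\ge-C$ on all of $\Sp$.

Apply \eqref{grad} again, this time with $h=e^{2v}g_c=\varphi^*g$ and $\psi=-v$. Since $h$ is isometric to $g$,
\[
\max|\nabla v|_h^2\le\max\big(2e^{-2v}+|A_h|_h\big)\le C .
\]
The diameter of $h$ is bounded, so \eqref{norm} gives $|v|\le C$. Thus $h$ and $g_c$ are uniformly equivalent, and $|\nabla v|+|A_h|\le C$. By \eqref{law}, $|\nabla^2v|\le C$ as well.

Now suppose $\max w_j\to\infty$, so that $t_j\to\infty$. Every subsequence has a further subsequence along which $P_j\to P$, $K_j\to K$ uniformly, and $v_j\to v$ in every $C^{1,\alpha}$. By \eqref{norm}, it suffices to show that $v$ is constant.

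We have $e^{w_j(-P_j)}=e^{v_j(-P_j)}/t_j\to0$. H\"older's inequality, \eqref{green} and (a) give
\[
\int|\nabla K_j|_{g_j}^2d\vol_{g_j}\le C\int e^{2w_j}d\mu
\le C\Big(\int e^{w_j}d\mu\Big)^{2/3}\Big(\int e^{4w_j}d\mu\Big)^{1/3}\to0 .
\]
By Proposition \ref{P1}, $E\to0$ in $L^2$ for the metrics $g_j$, and hence for the isometric metrics $e^{2v_j}g_c$. By (d), $(\nabla^2e^{-v_j})^\circ\to0$ in $L^2$, so $e^{-v}=a+b\cdot x$. From \eqref{norm} we get $b=\beta P$ and $(a+\beta)^4=K(P)/6$.

Finally, $K_j\circ\varphi_{P_j,t_j}\to K(P)$ boundedly and almost everywhere, so (a) for $v_j$ gives $K(P)\int e^{4v}d\mu=6$. Comparing this with (a) for $v$, we find $K(P)=\sigma[v]=6(a^2-\beta^2)^2$. Hence $(a+\beta)^2=a^2-\beta^2$, and $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It is enough to bound $\max w$. Indeed, $t$ is then bounded, Theorem \ref{T1} bounds $w$ in $C^2$, and (c) applies.

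Suppose that $\sigma[w_j]=K_j^{[s_j]}$ with $0<s_j\le1$ and $\max w_j\to\infty$, where the $K_j$ satisfy the bounds listed in the theorem uniformly. Take $P_j,t_j,v_j$ from Theorem \ref{T1}. After passing to a subsequence, $P_j\to P$ and $K_j\to K$ in $C^2$, where $K$ satisfies \eqref{nd}. After rotations tending to the identity, we may assume $P_j=P$. In the coordinates \eqref{ster},
\[
\sigma[v_j]=6(1-s_j)+s_jk_j(y/t_j).
\]
Let $\mu_j$ be the probability measure proportional to $e^{4v_j}\mu$. By Theorem \ref{T1}, $d\mu_j/d\mu\to1$ uniformly, so the barycenter $b_j=\int y\,d\mu_j$ tends to $0$.

The fields $\partial_{y_i}$ and $y\cdot\partial_y$ extend to conformal fields on $\Sp$. Proposition \ref{KW}, divided by $s_j/t_j$, gives
\[
\int Dk_j(y/t_j)\,d\mu_j=0,\qquad\int y\cdot Dk_j(y/t_j)\,d\mu_j=0.
\]
In the limit, the first identity gives $\nabla K(P)=0$. Subtracting the barycenter, as in \cite{LNW}, we combine the two identities into
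\[
\int(y-b_j)\cdot t_j\big(Dk_j(y/t_j)-Dk_j(0)\big)\,d\mu_j=0.
\]
The integrand is bounded by $C(1+|y|^2)$. By dominated convergence,
\[
0=\int D^2k(0)(y,y)\,d\mu=\Delta K(P)\int|y|^2d\mu .
\]
This contradicts \eqref{nd}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The last term of $F$ equals $3\ln6$ by (a). The functionals $Y$ and $I\!I$ are invariant under $w\mapsto w_\varphi$ (see \cite{CY95}), and Theorem \ref{T1} bounds them at $v$.
\end{proof}

\section{Proof of the curvature and diameter estimates of Proposition \ref{P1}}

In this section all norms, derivatives, volumes and integrals refer to $g$, unless marked otherwise. The positive constants $c$ and $C$ depend only on $\Lambda$. We may assume that $w$ is smooth: approximate it in $C^3$ by smooth functions $w_i$, and note that $\sigma[w_i]\to K$ in $C^1$. Let $V$ be the volume of $g$. By (a) and the conformal invariance of $\int|\nabla K|^4$,
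\begin{equation}\label{basic}
c\le V\le C,\qquad\|\nabla K\|_{L^4}\le C .
\end{equation}

\emph{Step 1: the differential inequality.} The pointwise facts in this step are from \cite{CGY02}. Put $J=\tr A=R/3>0$, $E=A-\frac14Jg$ and $S=Jg-A$. The tensor $S$ is the derivative of $\sigma_2$ at $A$, and $\dv S=0$. From $2K=J^2-|A|^2=\frac34J^2-|E|^2$ we get $J^2\ge\frac83K$ and, by comparing squares,
\begin{equation}\label{E}
\frac{\sqrt3}2|E|\le\frac34J-\frac KJ .
\end{equation}
The eigenvalues $e_1,\dots,e_4$ of $E$ sum to zero, so $|e_i|\le\frac{\sqrt3}2|E|$. Hence
\begin{equation}\label{ric}
S=\frac34Jg-E\ge\frac KJ\,g,\qquad \Ric=\frac34Jg+E>0 .
\end{equation}
The three numbers $e_1+e_2$, $e_1+e_3$, $e_2+e_3$ have product $-\frac13\tr E^3$, and their squares sum to $|E|^2$. The inequality of arithmetic and geometric means gives $|\tr E^3|\le|E|^3/\sqrt3$. With \eqref{E}, this yields
\begin{equation}\label{Q}
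Q:=J|E|^2+2\tr E^3\ge\frac{4K}{3J}|E|^2=KJ-\frac{8K^2}{3J}\ge cJ-C .
\end{equation}

Since $\nabla A$ is totally symmetric, commuting derivatives gives the Simons identity (see \cite{ChY})
\[
\tfrac12\Delta|A|^2=|\nabla A|^2+\langle A,\nabla^2J\rangle+\sum_{i<j}\kappa_{ij}(e_i-e_j)^2,
\]
where the $\kappa_{ij}$ are the sectional curvatures in an eigenframe of $A$. The Weyl tensor vanishes, so $\kappa_{ij}=\frac14J+\frac12(e_i+e_j)$, and the sum equals $Q$. Substituting $|A|^2=J^2-2K$, we obtain
\[
\dv(S\nabla J)=\Delta K+|\nabla A|^2-|\nabla J|^2+Q .
\]
Now $J$ is the length of the pair $(A,\sqrt{2K})$, so $|\nabla J|^2\le|\nabla A|^2+|\nabla K|^2/(2K)$. Therefore every Lipschitz function $\eta\ge0$ satisfies
\begin{equation}\label{weak}
\int S(\nabla J,\nabla\eta)+\int Q\eta\le\int\langle\nabla K,\nabla\eta\rangle+\int\frac{|\nabla K|^2}{2K}\,\eta .
\end{equation}
Taking $\eta=1$ and using \eqref{basic} and \eqref{Q}, we find
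\begin{equation}\label{L1}
\int\frac{|E|^2}J\le C\int|\nabla K|^2,\qquad\int J\le C .
\end{equation}
Since $|A|\le J$, it remains to bound the diameter $D$ and $\max J$.

\medskip
\emph{Step 2: the diameter.} We may assume $D\ge8$. The open balls of radius $D/2$ about two points at distance $D$ are disjoint, so one of them has volume at most $V/2$. Let $\rho$ be the distance from its center, and write $\vol\{\rho<r\}=\int_0^r\omega$. Since $\Ric>0$, Bishop--Gromov comparison shows that $\omega(r)/r^3$ is nonincreasing. So for $D/4\le r\le D/2$,
\[
\frac V2\le\int_{D/2}^D\omega\le32D\,\omega(r).
\]
The interval $[D/4,D/2]$ contains at least $D/16$ disjoint intervals $(r_i-1,r_i+1)$. The functions $\eta_i=(1-|\rho-r_i|)_+$ are positive on disjoint sets, and each satisfies $\int\eta_i^4\ge c/D$. The Sobolev inequality of the round sphere, in its conformally invariant form, reads $\|\eta\|_{L^4}^2\le C\int(|\nabla\eta|^2+\frac12J\eta^2)$. Summing it over the $\eta_i$ and using \eqref{L1}, we get
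\[
c\sqrt D\le\sum_i\|\eta_i\|_{L^4}^2\le C\int(1+J)\le C .
\]
Thus $D\le C$.

If $\vol\{\eta\ne0\}\le V/2$, H\"older's inequality gives $\|\bar\eta\|_{L^4}\le2^{-3/4}\|\eta\|_{L^4}$. So (b) now yields
\begin{equation}\label{sob}
\|\eta\|_{L^4}\le C\|\nabla\eta\|_{L^2}\qquad\text{whenever }\vol\{\eta\ne0\}\le V/2 .
\end{equation}

\medskip
\emph{Step 3: the size of $\nabla K$ on small sets.} Put $m=\min e^w$ and $\theta(z)=\min(z,z^{-1/3})$. We claim that for every measurable set $\Omega$ and every $r>0$,
\begin{equation}\label{lor}
\vol\Omega\le r^4\quad\Longrightarrow\quad\|\nabla K\|_{L^2(\Omega)}\le Cr\,\theta(r/m).
\end{equation}
Indeed, $\|\nabla K\|_{L^2(\Omega)}^2\le C\int_\Omega e^{2w}d\vol_{g_c}$. The last integral is at most $m^{-2}r^4$. By H\"older's inequality and \eqref{green}, which uses only admissibility, it is also at most
\[
\Big(\int e^wd\vol_{g_c}\Big)^{2/3}(\vol\Omega)^{1/3}\le Cm^{2/3}r^{4/3}.
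\]
These two bounds prove \eqref{lor}.

\medskip
\emph{Step 4: the bound for $J$.} We use the level set method of De Giorgi and Stampacchia \cite{St}. Let $\Omega_\ell=\{\ln J>\ell\}$. By \eqref{L1} there is $\ell_0\le C$ with $\vol\Omega_{\ell_0}\le V/2$. For $\ell\ge\ell_0$, take $\eta=(\ln J-\ell)_+$ in \eqref{weak}. We have $Q\ge0$, and \eqref{ric} gives
\[
S(\nabla J,\nabla\eta)=J\,S(\nabla\eta,\nabla\eta)\ge K|\nabla\eta|^2 .
\]
By H\"older's inequality,
\[
\|\nabla\eta\|_{L^2}^2\le C\|\nabla K\|_{L^2(\Omega_\ell)}\big(\|\nabla\eta\|_{L^2}+\|\nabla K\|_{L^4}\|\eta\|_{L^4}\big).
\]
With \eqref{basic} and \eqref{sob}, this gives $\|\eta\|_{L^4}\le C\|\nabla K\|_{L^2(\Omega_\ell)}$. So by \eqref{lor} there is $C_1=C_1(\Lambda)$ such that, for every $\delta>0$,
\[
\vol\Omega_\ell\le r^4\quad\Longrightarrow\quad\delta\,(\vol\Omega_{\ell+\delta})^{1/4}\le C_1r\,\theta(r/m).
\]
Define
\[
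\varrho_i=2^{-i}(V/2)^{1/4},\qquad\ell_{i+1}=\ell_i+2C_1\theta(\varrho_i/m).
\]
By induction, $\vol\Omega_{\ell_i}\le\varrho_i^4$ for all $i$. Splitting the sum according to whether $\varrho_i\le m$ or $\varrho_i>m$, we have
\[
\sum_{i\ge0}\theta(\varrho_i/m)\le\sum_{i\ge0}2^{-i}+\sum_{i\ge0}2^{-i/3}<7,
\]
whatever the value of $m$. Hence the open set $\Omega_{\ell_0+14C_1}$ has volume zero, and is empty. Thus $J\le C$, which completes the proof of Proposition \ref{P1}.\qed

\end{document}
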